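\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\m}{\mathfrak m}
\newcommand{\Hn}{\mathcal H^n}
\newcommand{\Test}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bU}{\mathbf U}
\newcommand{\bH}{\mathbf H}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bR}{\mathbf R}
\newcommand{\bK}{\mathbf K}
\newcommand{\bB}{\mathbf B}
\newcommand{\bS}{\mathbf S}
\newcommand{\RCD}{\mathrm{RCD}}
\DeclareMathOperator{\curv}{curv}
\DeclareMathOperator{\hess}{Hess}
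\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\md}{md}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1.}\ }

\begin{document}
\title[The full entropy tensor]{Alexandrov curvature bounds and displacement convexity of the full entropy tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every $\kappa\in\R$, a finite-dimensional $\RCD$ space has Alexandrov curvature at least $\kappa$ if and only if its full entropy tensor is matrix displacement $\kappa$-convex. Serres obtained this for $\kappa=0$, for the block-diagonal part of the tensor, and for spaces assumed in advance to have some Alexandrov bound. The frames we construct are canonical. Along almost every transport ray of an Alexandrov space, Petrunin's parallel transport is unique, and the second variation formula is an equality with a measure-valued curvature term. This answers Serres's question on second variation in mixed directions.
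\end{abstract}

\maketitle

\section*{Introduction}

Consider an optimal transport on a Riemannian manifold. Let $\bU_t$ be the Hessian of the Kantorovich potential at time $t$, read in a parallel frame along a transport ray. Building on \cite{Sh}, Aishwarya, Rotem and Shenfeld \cite{ARS} introduced the \emph{entropy tensor} $\bH_t=-\int_0^t\bU_s\,ds$. They showed that $\ddot\bH\succeq\dot\bH^2$ holds for all transports exactly when the sectional curvature is nonnegative. An earlier smooth characterisation, through lower-dimensional measures, is due to Ketterer and Mondino \cite{KeM}.

Serres \cite{Se} carried part of this equivalence over to Alexandrov spaces. He proved that a finite-dimensional space with some lower curvature bound has $\curv\ge0$ if and only if the \emph{block-diagonal} part of $\bH$, with the tangential--normal entries removed, is matrix displacement convex. His frames come from Petrunin's parallel transport \cite{P98}, and their construction involves an ultrafilter and a dyadic grid. He left open the case of the full tensor, together with the second variation inequality (SV) in mixed directions \cite[Remark~2.12]{Se}.

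We treat the full tensor and every curvature bound, and we remove the a priori Alexandrov hypothesis. The terms below are defined in Section~\ref{sec:prelim}.

\begin{mainthm}\label{thm:main}
Let $(X,d,\m)$ be an $\RCD(K,N)$ space with $N<\infty$, and let $\kappa\in\R$. The following are equivalent.
\begin{enumerate}
\item[(a)] $(X,d)$ is an Alexandrov space with $\curv\ge\kappa$.
\item[(b)] The full entropy tensor is matrix displacement $\kappa$-convex.
\item[(c)] The block-diagonal entropy tensor is matrix displacement $\kappa$-convex.
\item[(d)] For every $p\in X$, the approximate Hessian of $d_p=d(p,\cdot)$ satisfies
\[
\nabla^2d_p\preceq\ct_\kappa(d_p)\,(\Id-\nabla d_p\otimes\nabla d_p)\qquad\m\text{-a.e.\ on }\{0<d_p<\varpi_\kappa\}.
\]
\end{enumerate}
\end{mainthm}

In (b) and (c) any frames adapted to the rays are allowed. When (a) holds, the inequalities hold in the canonical frames given by our second result.

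\begin{mainthm}[Theorem~\ref{thm:forward} and Corollary~\ref{cor:SV}, informally]
Along almost every transport ray of an Alexandrov space there is exactly one parallel transport with the cocycle property and the second variation inequality. Petrunin's construction converges to it without passing to subsequences. The Hessian of the squared distance between almost any two points of the ray is the index form of a matrix-valued measure $\bR$, which depends only on the ray, and $\dot\bU+\bU^2+\bR=0$. In particular, Property~\textup{(SV)} holds.
\end{mainthm}

For the forward direction we reverse the order of the arguments in \cite{P11,Se}. We read a parallel frame off the differential of the transport map, compute the second variation exactly in this frame, and only then apply the sharp curvature bound. Differentials of flows were used to build parallel transport on noncollapsed $\RCD$ spaces by Caputo, Gigli and Pasqualetto \cite{CGP}. Jacobi fields on Alexandrov spaces are already discussed by Otsu \cite{O}.

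The closest work to the converse is the recent proof of Gigli's conjecture \cite{OA1}, which characterises Alexandrov spaces among noncollapsed $\RCD$ spaces by a distributional curvature tensor. That proof also passes through a Hessian comparison for distance functions. Its companion \cite{OA2} transfers \emph{distributional} Hessian bounds to every geodesic. The entropy tensor gives only the almost everywhere bound (d), which says nothing directly about the singular part of the Hessian, so \cite{OA2} does not apply. We use a maximum principle instead, and it needs no noncollapsing assumption.

Our uniqueness statement concerns almost every ray, not every geodesic. Convexity always includes the term $\dot\bH^2$, as in \cite{Se}. On smooth manifolds $\ddot\bH\succeq0$ already suffices for the converse \cite{ARS}; we do not prove this for singular spaces.

\section{Background and definition of the full entropy tensor}\label{sec:prelim}

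Geodesics are minimising and have constant speed. The condition $\curv\ge\kappa$ means local triangle comparison. Let $\sn_\kappa$ solve $y''+\kappa y=0$, $y(0)=0$, $y'(0)=1$. Put $\ct_\kappa=\sn_\kappa'/\sn_\kappa$ and $\md_\kappa(r)=\int_0^r\sn_\kappa$. Put $\varpi_\kappa=\pi/\sqrt\kappa$ if $\kappa>0$, and $\varpi_\kappa=\infty$ otherwise. All spaces have more than one point.

\subsection{Facts from Alexandrov geometry}
Let $X$ be an $n$-dimensional Alexandrov space with $\curv\ge-k^2$; see \cite{BGP,AKP}. We write $\log_xy\in T_xX$ for the initial velocity of any geodesic $[0,1]\to X$ from $x$ to $y$. We write $c_t^\pm$ for the forward and backward velocities of a geodesic $c$.

\head{Comparison and first variation}
With $r=d(z,x)+d(x,y)$, the hinge comparison gives
\begin{equation}\label{eq:hinge}
\tfrac12d^2(z,y)\le\tfrac12d^2(z,x)-\la\log_xz,\log_xy\ra+\tfrac12(1+k^2r^2)\,d^2(x,y).
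\end{equation}
The function $\la\cdot,w\ra$ is $|w|$-Lipschitz on the cone $T_xX$. At interior times of a geodesic, $\la c_t^-,w\ra=-\la c_t^+,w\ra$. If $c,\eta$ are geodesics and $\delta(t)=d(c_t,\eta_t)$ is positive and differentiable at an interior time $t$, then
\begin{equation}\label{eq:first}
\delta'(t)=-\la c_t^+,w\ra-\la\eta_t^+,w'\ra.
\end{equation}
Here $w,w'$ are the unit directions, at $c_t$ and at $\eta_t$, of any geodesic joining these points.

\head{Blow-ups and quasigeodesics}
As $r\to0$, the image $\log_pB(p,r)$ is $o(r)$-dense in the $r$-ball of $T_pX$, and
\begin{equation}\label{eq:blowup}
d(x,y)=|\log_px-\log_py|+o(r)\qquad\text{for }x,y\in B(p,r).
\end{equation}
As in \cite{P98,Se}, $\eps\mapsto\exp_p(\eps v)$ denotes a quasigeodesic with initial velocity $v$. It satisfies $\log_p\exp_p(\eps v)=\eps v+o(\eps)$. Inequality \eqref{eq:hinge} holds for $y=\exp_x(\eps v)$, with $\eps v$ and $\eps|v|$ in place of $\log_xy$ and $d(x,y)$ \cite{P07}.

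\head{Differentiability}
Almost every point is regular, meaning that $T_pX\cong\R^n$. The regular set is covered by countably many bi-Lipschitz distance charts, which are differentiable almost everywhere \cite{OS}. Apply Rademacher's theorem in these charts to a bi-Lipschitz map $T:G\to X$, with $G\subset X$ compact. It shows that $\Hn$-almost every $p\in G$ is a density point of $G$ at which there is a linear isomorphism $J:T_pX\to T_{Tp}X$ with
\begin{equation}\label{eq:rad}
\log_{Tp}Tx=J\log_px+o(d(p,x)),\qquad x\in G.
\end{equation}
A semiconcave function $f$ has, at almost every $p$, an expansion
\begin{equation}\label{eq:taylor}
f(x)=f(p)+\la\nabla_pf,v\ra+\tfrac12\hess_pf(v,v)+o(|v|^2),\qquad v=\log_px.
\end{equation}
In a DC chart, $g_{ij}$ and $\partial_if$ are of bounded variation, and $\hess f$ is given almost everywhere by the usual coordinate formula with approximate derivatives \cite{Pe}, \cite[\S1]{P11}.

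\subsection{Facts about $\RCD$ spaces}
Let $(X,d,\m)$ be an $\RCD(K,N)$ space with $N<\infty$ and $\supp\m=X$. It is proper, geodesic and non-branching \cite{De}. Its tangent module has constant dimension $n$ \cite{BS}, and we write $T_xX$ for the fibres. For locally Lipschitz functions, $|\nabla f|$ equals the local slope almost everywhere \cite{Ch}. Every $n$-dimensional Alexandrov space, equipped with $\Hn$, is such a space \cite{P11,ZZ,KMS}.

\head{Test functions}
Let $\Test$ be the algebra of compactly supported Lipschitz functions with bounded Laplacian. It contains cut-off functions for any compact set inside any open set \cite{AMS}. On $\Test$, Gigli's Hessian \cite{G18} obeys the chain rule and the bound $\|\hess f\|_2^2\le\|\Delta f\|_2^2+|K|\,\|\nabla f\|_2^2$. For $f,u\in\Test$ the function $\la\nabla f,\nabla u\ra$ lies in $W^{1,2}$, and
\begin{equation}\label{eq:product}
d\la\nabla f,\nabla u\ra=\hess f(\nabla u,\cdot)+\hess u(\nabla f,\cdot).
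\end{equation}
By locality of $d$, it follows that $\hess f=\hess f'$ almost everywhere on $\{\nabla f=\nabla f'\}$, and hence on $\{f=f'\}$.

We say that $f$ has an \emph{approximate Hessian} on a set if almost all of that set is covered by countably many Borel sets, on each of which $f$ agrees with a member of $\Test$. The Hessians of these members define $\nabla^2f$ almost everywhere. The operator $\nabla^2$ is linear and local, and it obeys the chain rule.

\head{Transports}
Let $\mu_0,\mu_1$ be compactly supported probability measures with $\mu_1=\rho_1\m$. There is a unique optimal geodesic plan $\Pi$, and $\Pi$-almost every geodesic $\gamma:[0,1]\to X$ is determined by $\gamma_1$. For $t\in(0,1]$ the law of $\gamma_t$ is $\mu_t=\rho_t\m$, and
\begin{equation}\label{eq:density}
\|\rho_t\|_\infty\le t^{-N}e^{C(1-t)}\|\rho_1\|_\infty,
\end{equation}
where $C$ depends only on $K$, $N$ and the diameter of the supports \cite{GRS,CM}. The elements of $\Gamma=\supp\Pi$ are the \emph{rays}, and $\ell$ denotes the speed of a ray.

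Take compact sets $S_i\supset\supp\mu_i$ and continuous Kantorovich potentials $\phi_i:S_i\to\R$. Thus $\phi_1(y)-\phi_0(x)\le\frac12d^2(x,y)$, with equality at the endpoints of rays. We call all these data a \emph{transport}. For $0<t<1$ put
\[
\theta_t=\min_{z\in S_0}\Big\{\phi_0(z)+\frac{d_z^2}{2t}\Big\},\qquad
\bar\theta_t=\max_{z\in S_1}\Big\{\phi_1(z)-\frac{d_z^2}{2(1-t)}\Big\}.
\]
Then, for every ray $\gamma$,
\begin{equation}\label{eq:sandwich}
\phi_1(\gamma_1)-\frac{d_{\gamma_1}^2}{2(1-t)}\le\bar\theta_t\le\theta_t\le\phi_0(\gamma_0)+\frac{d_{\gamma_0}^2}{2t},
\end{equation}
with equality throughout at the point $\gamma_t$.

\head{Three analytic results}
We use the following statements.
\begin{enumerate}
\item[(R1)] The measure-valued Laplacians of $d_p^2$, $\theta_t$ and $-\bar\theta_t$ are locally bounded above by multiples of $\m$, locally uniformly in $t$ \cite{G15}.
\item[(R2)] Let $f_-\le f_+$ be compactly supported Lipschitz functions with $\Delta f_-\ge-C\m$ and $\Delta f_+\le C\m$, where $C\ge0$. Then some $\psi$ satisfies $f_-\le\psi\le f_+$ and $|\Delta\psi|\le C$ \cite[Theorem~3.10]{GM}. It is Lipschitz, with constant controlled by $C+\|\psi\|_\infty$ \cite{AMS}.
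\item[(R3)] On an interval of times where the densities $\rho_t$ are uniformly bounded, $t\mapsto\int\psi\,d\mu_t$ is $C^2$ for each $\psi\in\Test$. Its second derivative is $\int\hess\psi(\nabla\theta_t,\nabla\theta_t)\,d\mu_t$ \cite{GT}.
\end{enumerate}

\subsection{The entropy tensor}
By Lemma~\ref{lem:psi}, the Hessian $U_t:=\nabla^2\theta_t$ and the velocity $\dot\gamma_t:=\nabla\theta_t(\gamma_t)$ are defined $\mu_t$-almost everywhere. They are jointly measurable and independent of the potentials, and $|\dot\gamma_t|=\ell$. On an Alexandrov space, $U_t$ is the Hessian in \eqref{eq:taylor}, by Lemma~\ref{lem:agree}.

\begin{definition}\label{def:ET}
An \emph{adapted frame} along a ray $\gamma$ is a family of linear isometries $F_t:\R^n\to T_{\gamma_t}X$, defined for almost every $t$, such that $F_t(\ell e_1)=\dot\gamma_t$ and the matrix $\bU_t=F_t^*U_tF_t$ lies in $L^2_{\rm loc}(0,1)$. The \emph{full entropy tensor} is $\bH_t=-\int_0^t\bU_s\,ds$.

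It is \emph{matrix displacement $\kappa$-convex} if, for every transport with $\mu_0,\mu_1\ll\m$, almost every ray has an adapted frame in which
\begin{equation}\label{eq:MDC}
\ddot\bH\succeq\dot\bH^2+\bK,\qquad\bK:=\kappa\ell^2(\Id-e_1\otimes e_1),
\end{equation}
as distributions on $(0,1)$. The \emph{block-diagonal} tensor and its convexity are defined in the same way, after deleting the entries of $\bU$ that couple $e_1$ with $e_1^\perp$.
\end{definition}

Inequality \eqref{eq:MDC} means $\dot\bU+\bU^2+\bK\preceq0$, so it makes sense even if $\bU$ is not integrable near $0$. Deleting the mixed entries does not change $\la\bU\xi,\xi\ra$ for $\xi$ in either block, and it does not increase $|\bU\xi|$. Hence (b) implies (c), as observed in \cite[Proposition~1.6]{Se}.

\section{Alexandrov spaces have a convex full entropy tensor}\label{sec:forward}

In this section $X$ is an $n$-dimensional Alexandrov space with $\curv\ge\kappa$. We fix a transport with $\mu_0,\mu_1\ll\Hn$, and write $\mu_t=\rho_t\Hn$.

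\begin{thm}\label{thm:forward}
For $\Pi$-almost every ray $\gamma$ there are a set $D_\gamma\subset(0,1)$ of full measure, an adapted frame $(F_t)_{t\in D_\gamma}$, and a Radon measure $\bR$ on $(0,1)$ with values in the symmetric matrices, with the following properties. Here $s<t$ lie in $D_\gamma$, $h=t-s$, and $P_{s,t}=F_tF_s^{-1}$.
\begin{enumerate}
\item[(i)] $\dot\bU+\bU^2+\bR=0$ and $\bR\succeq\bK\,dt$. In particular \eqref{eq:MDC} holds.
\item[(ii)] Let $x\to\gamma_s$ and $y\to\gamma_t$, with $v=F_s^{-1}\log_{\gamma_s}x$ and $w=F_t^{-1}\log_{\gamma_t}y$. Then
\begin{equation}\label{eq:SV}
\frac{d^2(x,y)}{2h}=\frac{h\ell^2}2+\ell\la e_1,w-v\ra+\frac12Q_{s,t}(v,w)+o(|v|^2+|w|^2),
\end{equation}
where $Q_{s,t}(v,w)$ is the minimum of
\[
\mathcal I(Y)=\int_s^t|\dot Y|^2\,dr-\int_s^t\la d\bR\,Y,Y\ra
\]
over $Y\in H^1([s,t];\R^n)$ with $Y_s=v$ and $Y_t=w$. For fixed $v,w$, the expansion also holds for $x=\exp_{\gamma_s}(\eps F_sv)$ and $y=\exp_{\gamma_t}(\eps F_tw)$, with $(\eps v,\eps w)$ on the right.
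\item[(iii)] The map $\log_{\gamma_t}$ has a differential $L_{s,t}:T_{\gamma_s}X\to T_{\gamma_t}X$ at $\gamma_s$, and
\[
P_{s,t}=\lim L_{r_{m-1},r_m}\circ\dots\circ L_{r_0,r_1}
\]
as the mesh of the partition $s=r_0<\dots<r_m=t$ in $D_\gamma$ tends to $0$. Both $P$ and $\bR$ depend only on the geodesic, and not on the transport.
\item[(iv)] Let $D\subset D_\gamma$ be dense in an interval. Let $W_{s,t}:T_{\gamma_s}X\to T_{\gamma_t}X$, for $s<t$ in $D$, be linear isometries with $W_{r,t}W_{s,r}=W_{s,t}$ and $W_{s,t}\dot\gamma_s=\dot\gamma_t$. Suppose that, for some constant $C_0$ and all $v\perp\dot\gamma_s$, $w\perp\dot\gamma_t$,
\[
\liminf_{\eps\downarrow0}\frac{d^2(\exp_{\gamma_s}\eps v,\exp_{\gamma_t}\eps w)-h^2\ell^2}{\eps^2}
\le|w-W_{s,t}v|^2+C_0h^2(|v|^2+|w|^2).
\]
Then $W=P$. Conversely, $P$ has these properties.
\end{enumerate}
Moreover, $\bU$ is integrable on $(0,1)$ along almost every ray, and for every $t\in[0,1]$,
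\begin{equation}\label{eq:trace}
\Tr\bH_t=\log\rho_t(\gamma_t)-\log\rho_0(\gamma_0)\qquad\Pi\text{-a.e.}
\end{equation}
\end{thm}

The maps $L_{s,t}$, restricted to normal vectors, are the elementary steps of the construction in \cite{P98}.

\begin{cor}\label{cor:SV}
Let $\kappa=0$. Along almost every nonconstant ray, for all $s<t$ in $D_\gamma$ and all $v,w\in\R^n$,
\[
d\big(\exp_{\gamma_s}(\eps F_sv),\exp_{\gamma_t}(\eps F_tw)\big)\le|h\ell e_1+\eps(w-v)|+o(\eps^2)\qquad(\eps\downarrow0).
\]
For almost every shift of the dyadic grid, the transport $\widehat W$ of \cite[Proposition~2.11]{Se} equals $P$. It therefore has Property~\textup{(SV)}.
\end{cor}

\begin{proof}
Since $\bR\succeq0$, an affine $Y$ gives $Q_{s,t}(v,w)\le|w-v|^2/h$. The inequality now follows from (ii). Almost every shifted grid lies in $D_\gamma$, and $\widehat W$ satisfies the hypotheses of (iv) with $C_0=0$.
\end{proof}

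\subsection{A canonical parallel trivialisation}
All points below lie in a fixed bounded set, and all times lie in a compact interval $I\subset(0,1)$. Constants $C$ may depend on these, on $\kappa$ and on the transport.

Applying \eqref{eq:hinge} to the outer terms of \eqref{eq:sandwich} gives, for every $\eta\in\Gamma$,
\begin{equation}\label{eq:barrier}
\big|\theta_t(x)-\theta_t(\eta_t)-\la\eta_t^+,\log_{\eta_t}x\ra\big|\le C\,d^2(\eta_t,x).
\end{equation}
The upper bound for $\theta_t(x)$ is uniform as $t\to1$. For $s<t$ define the \emph{excess}
\[
E_{s,t}(x,y)=\frac{d^2(x,y)}{2(t-s)}+\theta_s(x)-\theta_t(y)\ge0.
\]
It vanishes along rays. For $s<r<t$ it satisfies $E_{s,t}(x,y)\le E_{s,r}(x,z)+E_{r,t}(z,y)$. Equality holds if $z=c_r$ for a geodesic $c:[s,t]\to X$ from $x$ to $y$.

The next lemma estimates the excess from both sides with the same leading constant.

\begin{lem}\label{lem:step}
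Let $\eta,\zeta\in\Gamma$ and $h=t-s>0$.
\begin{enumerate}
\item[(a)] If $d(x,\eta_s)\le h$ and $d(y,\eta_t)\le h$, then
\[
E_{s,t}(\eta_s,y)\le\frac{e^{Ch}}{2h}d^2(y,\eta_t),\qquad E_{s,t}(x,\eta_t)\le\frac{e^{Ch}}{2h}d^2(x,\eta_s).
\]
\item[(b)] For all $x,y$, \ $d(y,\eta_t)\le e^{Ch}\big(d(x,\eta_s)+\sqrt{2hE_{s,t}(x,y)}\,\big)$.
\item[(c)] $e^{-Ch}d(\eta_s,\zeta_s)\le d(\eta_t,\zeta_t)\le e^{Ch}d(\eta_s,\zeta_s)$.
\end{enumerate}
The constant in \textup{(b)}, and in the upper bound of \textup{(c)}, is uniform as $t\to1$.
\end{lem}

\begin{proof}
(a) Apply \eqref{eq:hinge} and \eqref{eq:barrier} at $\eta_t$ for the first inequality, and at $\eta_s$ for the second. The linear terms cancel.

(b) Let $c:[s,t]\to X$ be a geodesic from $x$ to $y$. Put $\delta(r)=d(c_r,\eta_r)$ and
\[
e(r)=\tfrac12|c_r^+|^2-\tfrac{d}{dr}\theta_r(c_r),
\]
so that $\int_s^te=E_{s,t}(x,y)$. Fix an interior time $r$ at which $e(r)$ and $\delta'(r)$ exist and $\delta(r)>0$. Let $o\in S_0$ attain the minimum defining $\theta_r(c_r)$, and put $z=r^{-1}\log_{c_r}o$.

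For $r'\ge r$ we have $\theta_{r'}(c_{r'})\le\phi_0(o)+d^2(o,c_{r'})/2r'$, with equality at $r'=r$. By \eqref{eq:hinge}, $\frac d{dr}\theta_r(c_r)\le\la z,c_r^-\ra-\frac12|z|^2$. Hence
\[
|c_r^--z|^2\le2e(r),
\]
where the left side is the squared distance in the tangent cone.

Let $w,w'$ be as in \eqref{eq:first}. By \eqref{eq:hinge} and \eqref{eq:barrier},
\[
\theta_r(\eta_r)\le\theta_r(c_r)-\delta\la z,w\ra+C\delta^2,\qquad
\theta_r(c_r)\le\theta_r(\eta_r)+\delta\la\eta_r^+,w'\ra+C\delta^2.
\]
Adding these gives $\la z,w\ra\le\la\eta_r^+,w'\ra+C\delta$. Therefore
\[
\delta'=\la c_r^-,w\ra-\la\eta_r^+,w'\ra\le\la c_r^-,w\ra-\la z,w\ra+C\delta\le\sqrt{2e}+C\delta.
\]
Almost everywhere on $\{\delta=0\}$ we have $\delta'=0$, and $e\ge0$ as above. Gronwall's lemma and the Cauchy--Schwarz inequality give (b). Only the upper bound in \eqref{eq:barrier} was used.

(c) Apply (b) with $(x,y)=(\zeta_s,\zeta_t)$, and then to the time-reversed transport.
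\end{proof}

Part (c) is Petrunin's estimate \cite[\S3]{P11}. It shows that $T_t(\eta_{1/2}):=\eta_t$ defines a bi-Lipschitz map on $G=\supp\mu_{1/2}$ for each $t\in(0,1)$.

Call $t$ a \emph{good time} for $\gamma$ if $\gamma_t$ is regular, $T_t$ has a differential $J_t$ at $\gamma_{1/2}$ in the sense of \eqref{eq:rad}, and $\theta_t$ has the expansion \eqref{eq:taylor} at $\gamma_t$. Each fixed $t$ is good for almost every ray. By Fubini's theorem, almost every ray $\gamma$ has the following properties: almost all times are good, $1/2$ is good, and $\gamma_{1/2}$ is a density point of $G$.

Fix such a ray, and identify $T_{\gamma_{1/2}}X$ isometrically with $\R^n$. At good times, \eqref{eq:barrier} gives $\nabla_{\gamma_t}\theta_t=\gamma_t^+$ and $\|U_t\|\le C$.

Given $\eps_j\downarrow0$, say that rays $\eta^j$ \emph{represent} $a\in\R^n$ if $\eps_j^{-1}\log_{\gamma_{1/2}}\eta^j_{1/2}\to a$. By the density property, every $a$ is represented. At a good time $t$, \eqref{eq:blowup} and \eqref{eq:rad} show that
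\begin{equation}\label{eq:represent}
\eps_j^{-1}\log_{\gamma_t}y_j\to J_tb\quad\Longrightarrow\quad\eps_j^{-1}d(\eta_t^j,y_j)\to|J_t(a-b)|.
\end{equation}
Put $g_t=J_t^*J_t$. Lemma~\ref{lem:step}(c) gives $e^{-C|t-s|}g_s\preceq g_t\preceq e^{C|t-s|}g_s$. So $g$ extends to a locally Lipschitz curve of positive definite matrices on $(0,1)$.

\begin{lem}\label{lem:frame}
There are a locally Lipschitz curve of invertible matrices $\bJ_t$, with $\bJ_{1/2}=\Id$, and isometries $F_t:\R^n\to T_{\gamma_t}X$ at the good times, such that
\[
J_t=F_t\bJ_t,\qquad\dot\bJ_t=\bU_t\bJ_t\ \text{ for a.e.\ }t,\qquad\text{where }\bU_t=F_t^*U_tF_t.
\]
\end{lem}

\begin{proof}
We first show that $\dot g_t=2J_t^*U_tJ_t$ almost everywhere. Let $\eta^j$ represent $a\neq0$, and put $\delta_j(t)=d(\gamma_t,\eta_t^j)$. Fix a good time at which every $\delta_j$ is differentiable, and drop the index $j$.

Join $\gamma_t$ to $\eta_t$ by a geodesic, with unit directions $w$ at $\gamma_t$ and $w'$ at $\eta_t$. For $0<\tau<1$, let $z$ be its point at distance $\tau\delta$ from $\eta_t$. Compute $\theta_t(z)-\theta_t(\eta_t)$ by \eqref{eq:barrier} at $\eta_t$, and again by \eqref{eq:taylor} at $\gamma_t$:
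\[
\tau\delta\la\eta_t^+,w'\ra+O(\tau^2\delta^2)=-\tau\delta\la\gamma_t^+,w\ra-\big(\tau-\tfrac{\tau^2}2\big)\delta^2U_t(w,w)+o(\delta^2).
\]
By \eqref{eq:first}, this reads $\delta\delta'=\delta^2U_t(w,w)+O(\tau\delta^2)+\tau^{-1}o(\delta^2)$. Letting $j\to\infty$ and then $\tau\to0$ gives
\[
\eps_j^{-2}\delta_j\delta_j'\to U_t(J_ta,J_ta).
\]
The convergence is bounded on $I$, by Lemma~\ref{lem:step}(c). Since $\eps_j^{-2}\delta_j^2\to\la g_ta,a\ra$ at good times, integrating proves the claim.

Now solve $\dot A=-\frac12g^{-1}\dot gA$ with $A_{1/2}=\Id$. Then $A^{\top}gA$ has zero derivative, so it equals $\Id$. Thus $F_t:=J_tA_t$ is an isometry, and $\bU=\frac12A^{\top}\dot gA$. For $\bJ:=A^{-1}$ we get $\dot\bJ=\frac12A^{-1}g^{-1}\dot g=\frac12A^{\top}\dot g=\bU\bJ$.
\end{proof}

We can now compute the excess exactly to second order.

\begin{prop}\label{prop:excess}
Let $s<t$ be good times, and put $M=\int_s^tg_r^{-1}\,dr$. Let $x\to\gamma_s$ and $y\to\gamma_t$, with $a=J_s^{-1}\log_{\gamma_s}x$ and $b=J_t^{-1}\log_{\gamma_t}y$. Then
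\[
E_{s,t}(x,y)=\tfrac12\la M^{-1}(b-a),b-a\ra+o(|a|^2+|b|^2).
\]
\end{prop}

\begin{proof}
By compactness it suffices to treat sequences $x_j,y_j$ whose coordinates, divided by some $\eps_j\downarrow0$, converge to limits $a,b$. Fix a partition $s=r_0<\dots<r_m=t$ by good times, with $m\ge2$, steps $h_i=r_{i+1}-r_i$ and mesh $\bar h$. For a chain $a=a^0,a^1,\dots,a^m=b$ in $\R^n$, put
\[
\Sigma(a^0,\dots,a^m)=\sum_{i<m}\frac{|J_{r_i}(a^{i+1}-a^i)|^2}{2h_i}.
\]
Its minimum over the intermediate points is
\[
\Sigma_*=\tfrac12\Big\la\Big(\sum_ih_ig_{r_i}^{-1}\Big)^{-1}(b-a),b-a\Big\ra.
\]
This tends to $\frac12\la M^{-1}(b-a),b-a\ra$ as $\bar h\to0$. Replacing $J_{r_i}$ by $J_{r_{i+1}}$ in a term of $\Sigma$ changes that term by a factor between $e^{-C\bar h}$ and $e^{C\bar h}$.

\emph{Upper bound.} Take a minimising chain, and rays $\eta^{i,j}$ representing $a^i$. Use subadditivity of the excess through the points
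\[
x_j,\ \eta^{1,j}_{r_1},\ \dots,\ \eta^{m-1,j}_{r_{m-1}},\ y_j.
\]
Estimate the first step by the second inequality of Lemma~\ref{lem:step}(a), and the remaining steps by the first. With \eqref{eq:represent} this gives
\[
\limsup_j\eps_j^{-2}E_{s,t}(x_j,y_j)\le e^{C\bar h}\Sigma_*.
\]

\emph{Lower bound.} Pass to a subsequence realising the lower limit. Let $c^j:[s,t]\to X$ be a geodesic from $x_j$ to $y_j$. By the upper bound, $E_{s,r}(x_j,c_r^j)\le E_{s,t}(x_j,y_j)=O(\eps_j^2)$. Lemma~\ref{lem:step}(b) then gives $d(c_r^j,\gamma_r)=O(\eps_j)$.

Along a further subsequence, $\eps_j^{-1}\log_{\gamma_{r_i}}c^j_{r_i}\to J_{r_i}a^i$ for some chain $(a^i)$ from $a$ to $b$. Let $\eta^{i,j}$ represent $a^i$. By \eqref{eq:represent},
\[
d(c^j_{r_i},\eta^{i,j}_{r_i})=o(\eps_j),\qquad
\eps_j^{-1}d(c^j_{r_{i+1}},\eta^{i,j}_{r_{i+1}})\to|J_{r_{i+1}}(a^{i+1}-a^i)|.
\]
Apply Lemma~\ref{lem:step}(b) on each step, with $\eta=\eta^{i,j}$. The excess is additive along $c^j$, so
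\[
\liminf_j\eps_j^{-2}E_{s,t}(x_j,y_j)\ge e^{-C\bar h}\,\Sigma(a^0,\dots,a^m)\ge e^{-C\bar h}\Sigma_*.
\]
Letting $\bar h\to0$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:forward}}
We use the frame of Lemma~\ref{lem:frame}, and put $u_t=F_t^{-1}\gamma_t^+$. Then $|u_t|=\ell$. Also $u$ is measurable, because
\[
\la u_t,\bJ_ta\ra=\lim_j\eps_j^{-1}\big(\theta_t(\eta_t^j)-\theta_t(\gamma_t)\big)
\]
when $\eta^j$ represents $a$. Step~4 will show that $u$ is constant.

\head{Step 1 (expansion of the distance)}
Combine Proposition~\ref{prop:excess} with the expansions \eqref{eq:taylor} of $\theta_s$ and $\theta_t$. For good times $s<t$, and with $v,w$ as in (ii), we obtain
\begin{equation}\label{eq:exp}
\frac{d^2(x,y)}{2h}=\frac{h\ell^2}2+\la u_t,w\ra-\la u_s,v\ra+\frac12Q_{s,t}(v,w)+o(|v|^2+|w|^2).
\end{equation}
For now $Q_{s,t}$ is defined by
\begin{equation}\label{eq:Q}
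\begin{split}
Q_{s,t}(v,w)={}&\la\bU_tw,w\ra-\la\bU_sv,v\ra\\
&+\big\la M^{-1}(\bJ_t^{-1}w-\bJ_s^{-1}v),\,\bJ_t^{-1}w-\bJ_s^{-1}v\big\ra.
\end{split}
\end{equation}

\head{Step 2 (the Riccati inequality)}
Put $\bK_t=\kappa(\ell^2\Id-u_t\otimes u_t)$. Take $x=\gamma_s$ and $h$ small. The hinge comparison with curvature $\kappa$ bounds $d(\gamma_s,y)$ by its value in the model space. In the model, the Hessian of $d^2/2h$ has eigenvalue $1/h$ in the radial direction and $\ell\ct_\kappa(h\ell)$ in the normal directions. Comparing with \eqref{eq:exp} gives
\begin{equation}\label{eq:twotime}
\bU_t+(\bJ_tM\bJ_t^{\top})^{-1}\preceq\frac1h\Id-\frac h3\bK_t+Ch^3\Id.
\end{equation}
This also holds when $\ell=0$, by \eqref{eq:blowup}.

Let $\Phi_r=\bJ_t\bJ_r^{-1}$, so that $\bJ_tM\bJ_t^{\top}=\int_s^t\Phi_r\Phi_r^{\top}dr$. Let $\bS_r=\int_r^t\bU$. Iterating $\dot\bJ=\bU\bJ$ gives
\[
\Phi_r=\Id+\bS_r+Z_r+O(h^3),\qquad Z_r=\iint_{r<q'<q<t}\bU_q\bU_{q'}\,dq'\,dq.
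\]
Since $\bU$ is symmetric, $Z_r+Z_r^{\top}=\bS_r^2$. Hence $\Phi_r\Phi_r^{\top}=\Id+2\bS_r+2\bS_r^2+O(h^3)$. Let a bar denote the average over $r\in[s,t]$. Then
\[
(\bJ_tM\bJ_t^{\top})^{-1}=\frac1h\Big(\Id-2\overline\bS+4\overline\bS^{\,2}-2\overline{\bS^2}\Big)+O(h^2).
\]
Moreover $\frac2h\overline\bS=(k_h*\bU)_t$, where $k_h(\tau)=2(h-\tau)/h^2$ on $[0,h]$ is a probability density with mean $h/3$. So, for each small $h$ and almost every $t\in I$, \eqref{eq:twotime} yields
\[
\frac3h\big(\bU-k_h*\bU\big)_t+\frac3{h^2}\Big(4\overline\bS^{\,2}-2\overline{\bS^2}\Big)+\bK_t\preceq Ch\Id.
\]
As $h\to0$, the first term tends to $\dot\bU$ in distributions. The second term is bounded, and it tends to $3(1-\frac23)\bU_t^2=\bU_t^2$ at every Lebesgue point of $\bU$. Thus $\dot\bU+\bU^2+\bK_t\preceq0$.

It follows that $\bR:=-\dot\bU-\bU^2$ is a Radon measure with $\bR\succeq\bK_t\,dt$. In particular, $\bU$ agrees almost everywhere with a function of locally bounded variation. Let $D_\gamma$ be the set of good times at which that function is continuous and equal to $\bU_t$. It has full measure and contains no atom of $\bR$.

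\head{Step 3 (the index form)}
Let $s<t$ lie in $D_\gamma$. Write $Y=\bJ a$ with $a\in H^1([s,t];\R^n)$, so that $\dot Y-\bU Y=\bJ\dot a$. Integration by parts gives the classical Picone identity
\[
\mathcal I(Y)=\big[\la\bU Y,Y\ra\big]_s^t+\int_s^t\la g_r\dot a,\dot a\ra\,dr.
\]
With fixed endpoints, the minimum of the last integral is $\la M^{-1}(a_t-a_s),a_t-a_s\ra$. Hence \eqref{eq:Q} is the minimum of $\mathcal I$.

Let $\nu=|\bR|([s,t])$ be the total variation for the operator norm, and suppose that $h\nu\le\frac12$. Let $Y^0$ be the affine field from $v$ to $w$, and put $\beta=\max(|v|,|w|)$. If $Z$ vanishes at $s$ and $t$, then $\sup|Z|\le\sqrt h\,\|\dot Z\|_2$. Therefore
\[
\mathcal I(Y^0+Z)\ge\mathcal I(Y^0)+\tfrac12\|\dot Z\|_2^2-2\nu\beta\sqrt h\,\|\dot Z\|_2\ge\mathcal I(Y^0)-2h\nu^2\beta^2.
\]
Consequently
\begin{equation}\label{eq:short}
0\le\mathcal I(Y^0)-Q_{s,t}(v,w)\le2h\nu^2\beta^2,\qquad
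\Big|Q_{s,t}(v,w)-\frac{|w-v|^2}h\Big|\le2\nu\beta^2.
\end{equation}
For any $s<t$ in $D_\gamma$, define the matrix $\bB=\bB_{s,t}$ by
\[
Q_{s,t}(v,w)=Q_{s,t}(v,0)-2\la\bB v,w\ra+Q_{s,t}(0,w).
\]
When $h\nu\le\frac12$, polarising \eqref{eq:short} gives
\begin{equation}\label{eq:B}
\|h\bB-\Id\|\le h\nu.
\end{equation}

\head{Step 4 (Petrunin's construction)}
Fix $s<t$ in $D_\gamma$. For $x$ near $\gamma_s$, with coordinate $v$, put
\[
\xi=h^{-1}F_t^{-1}\log_{\gamma_t}x+u_t-\bB v.
\]
Apply \eqref{eq:hinge} at the vertex $\gamma_t$, and expand $d^2(x,y)$ and $d^2(x,\gamma_t)$ by \eqref{eq:exp}. This gives
\[
\la\xi,w\ra\le C_h|w|^2+o(|v|^2+|w|^2).
\]
If $\xi\neq0$, choose $y$ with $w=\tau|v|\xi/|\xi|+o(|v|)$. Letting $v\to0$ and then $\tau\to0$, we find $\xi=o(|v|)$. Thus $\log_{\gamma_t}$ is differentiable at $\gamma_s$, with
\[
L_{s,t}=F_t\,(h\bB_{s,t})\,F_s^{-1}.
\]
By \eqref{eq:B}, for a partition of small mesh $\bar h$, the product of the matrices $h_i\bB_{r_i,r_{i+1}}$ is within $e^{\bar h\nu}-1$ of $\Id$. This proves the limit formula in (iii).

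Taking $x=\gamma_{s+\eps}$ shows that $L_{s,t}\gamma_s^+=\gamma_t^+$. Hence $P_{s,t}\gamma_s^+=\gamma_t^+$, and $u_t$ is constant. We choose the identification $T_{\gamma_{1/2}}X\cong\R^n$ so that $u_t=\ell e_1$. The frame is then adapted, and $\bK_t=\bK$. This proves (i) and \eqref{eq:SV}.

The maps $L_{s,t}$ are defined by the metric alone, and hence so is $P$. The same is true of $Q_{s,t}$, as a form on $T_{\gamma_s}X\times T_{\gamma_t}X$. The first estimate in \eqref{eq:short} gives
\[
\la\bR([s,t])v,v\ra=-\lim_{\bar h\to0}\sum_iQ_{r_i,r_{i+1}}(v,v).
\]
So $\bR$ is also determined by the geodesic. This completes (iii).

\head{Step 5 (quasigeodesics and uniqueness)}
Let $s\in D_\gamma$, $x_\eps=\exp_{\gamma_s}(\eps F_sv)$ and $v_\eps=F_s^{-1}\log_{\gamma_s}x_\eps=\eps v+o(\eps)$. For the last assertion of (ii), it suffices to show that $\ell\la e_1,v_\eps-\eps v\ra=o(\eps^2)$.

Take a small $h$ with $s\pm h\in D_\gamma$, and put $\nu_h=|\bR|([s-h,s+h])$. Use \eqref{eq:SV} and \eqref{eq:short} for a lower bound, and the quasigeodesic form of \eqref{eq:hinge} for an upper bound. Up to terms $o(\eps^2)$,
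\begin{align*}
\mp\ell\la e_1,v_\eps\ra+\Big(\frac1{2h}-\nu_h\Big)\eps^2|v|^2
&\le\frac{d^2(\gamma_{s\pm h},x_\eps)}{2h}-\frac{h\ell^2}2\\
&\le\mp\eps\ell\la e_1,v\ra+\Big(\frac1{2h}+Ch\Big)\eps^2|v|^2.
\end{align*}
Hence $\limsup\eps^{-2}\ell\,|\la e_1,v_\eps-\eps v\ra|\le(Ch+\nu_h)|v|^2$. This tends to $0$ with $h$, since $s$ is not an atom of $\bR$. So (ii) is proved.

Let $W$ be as in (iv), and put $\mathbf W=F_t^{-1}W_{s,t}F_s$. By (ii), the quadratic form
\[
(v,w)\longmapsto h^{-1}|w-\mathbf Wv|^2+C_0h(|v|^2+|w|^2)-Q_{s,t}(v,w)
\]
is nonnegative on pairs of normal vectors. When $h\nu\le\frac12$, its two diagonal blocks have norm at most $C_0h+2\nu$, by \eqref{eq:short}. The off-diagonal block, which is the normal block of $\bB-h^{-1}\mathbf W$, therefore has norm at most $C_0h+2\nu$ as well. Since $\mathbf W$ fixes $\ell e_1$, \eqref{eq:B} gives
\[
\|W_{s,t}-P_{s,t}\|\le h(C_0h+3\nu).
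\]
Both families are cocycles of isometries. Summing this bound over a partition in $D$ whose mesh tends to $0$ gives $W=P$.

Conversely, $\bR\succeq\bK\,dt$ gives $Q_{s,t}(v,w)\le\mathcal I(Y^0)\le h^{-1}|w-v|^2+|\kappa|\ell^2h\beta^2$. So $P$ satisfies the hypotheses of (iv) with $C_0=|\kappa|\ell^2$.

\head{Step 6 (endpoints and the trace)}
Regard $j_t=\det\bJ_t=\exp\int_{1/2}^t\Tr\bU$ as a function of $\gamma_{1/2}$. Let $A$ be a compact subset of $G\cap\{\rho_{1/2}>0\}$. For $0<t<1$, the area formula gives
\begin{equation}\label{eq:area}
\Hn(T_tA)=\int_Aj_t\,d\Hn,\qquad\text{and hence}\qquad\rho_t(\gamma_t)\,j_t=\rho_{1/2}(\gamma_{1/2})\quad\Pi\text{-a.e.}
\end{equation}
On $[\frac12,1)$ we have $\bU\preceq C\Id$. So $j_t$ is bounded there and has a limit $j_1\ge0$ as $t\to1$.

Put $T_1(\eta_{1/2})=\eta_1$. Lemma~\ref{lem:step}(c) gives $\Hn(T_1A)\le e^{C(1-t)}\Hn(T_tA)$. On the other hand, $T_tA$ lies in the $C(1-t)$-neighbourhood of the compact set $T_1A$, so $\limsup_{t\to1}\Hn(T_tA)\le\Hn(T_1A)$. Hence the first identity in \eqref{eq:area} holds at $t=1$. The map $T_1$ is injective on a set of full $\mu_{1/2}$-measure, so the second identity holds at $t=1$ too.

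In particular $j_1>0$ almost everywhere. Thus the nonnegative matrix $C\Id-\bU$ has integrable trace on $[\frac12,1)$, and $\bU$ is integrable there. Reversing time treats the endpoint $0$. Formula \eqref{eq:trace} now follows from \eqref{eq:area}.\qed

\section{Matrix displacement convexity implies $\mathrm{CBB}(\kappa)$ on $\RCD$ spaces}\label{sec:converse}

In this section $(X,d,\m)$ is an $\RCD(K,N)$ space with $N<\infty$. No Alexandrov bound is assumed.

\begin{thm}\label{thm:converse}
If the block-diagonal entropy tensor is matrix displacement $\kappa$-convex, then $(X,d)$ has $\curv\ge\kappa$.
\end{thm}

As in \cite{Se}, we first bound the Hessian of distance functions and then deduce triangle comparison. Here the main difficulty lies in the second step, because distance functions are not known to be semiconcave.

\subsection{Convexity implies an almost everywhere distance bound}

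\begin{prop}\label{prop:cd}
In Theorem~\ref{thm:main}, \textup{(c)} implies \textup{(d)}.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:HL} and the chain rule, $d_p$ has an approximate Hessian off $p$. Since $|\nabla d_p|=1$, \eqref{eq:product} gives $\nabla^2d_p(\nabla d_p,\cdot)=0$. So only the normal block needs to be estimated.

Let $B$ be a closed ball about $p$ of radius less than $\varpi_\kappa$. Consider the transport from $\delta_p$ to the normalised restriction of $\m$ to $B$, with $\theta_t=d_p^2/2t$. At $\gamma_t$, the normal block of $U_t$ is that of $\ell\,\nabla^2d_p$.

For $0<\eps<1$, restrict the rays to $[\eps,1]$. After an affine change of time, this is a transport between absolutely continuous measures, and \eqref{eq:MDC} is invariant under that change. So (c) gives, along almost every ray, an adapted frame in which $y=\la\bU\xi,\xi\ra$ satisfies
\[
\dot y+y^2+\kappa\ell^2\le0\quad\text{on }(\eps,1)
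\]
for every unit vector $\xi\perp e_1$. The positive function $z=\exp\int y$ then satisfies $\ddot z+\kappa\ell^2z\le0$. Sturm's comparison gives $y(t)\le\ell\ct_\kappa((t-\eps)\ell)$ for almost every $t$.

The resulting bound on the largest eigenvalue of the normal block does not involve the frame. Let $\eps\to0$ along a sequence, and use Fubini's theorem. For almost every $t$, inequality (d) holds almost everywhere on $\{\rho_t>0\}$. By \eqref{eq:exhaust} below, these sets exhaust $B$ in measure as $t\to1$.
\end{proof}

\subsection{The almost everywhere bound implies triangle comparison}
We need a form of Jensen's lemma on contact sets. Results of this type on $\RCD$ spaces are due to Gigli \cite{G23} and to Mondino and Semola \cite{MS}. We include a short proof, by the flow interchange method of \cite{MMS}.

\begin{lem}\label{lem:jensen}
Let $\Psi$ be Lipschitz and constant outside a compact set, with $\Delta\Psi\le C\m$. Let $\Lambda>0$, and let $A$ be a closed ball of positive radius. Let $Z$ be the compact set of points that minimise $\Psi+\frac\Lambda2d_y^2$ for some $y\in A$. Then $\m(Z)>0$.
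\end{lem}

\begin{proof}
Let $\lambda$ be the normalised restriction of $\m$ to $A$. Let $\mu$ be its image under a Borel choice of minimiser. Then $\mu$ is concentrated on $Z$, and it minimises
\[
\mu'\longmapsto\int\Psi\,d\mu'+\frac\Lambda2\mathscr W_2^2(\mu',\lambda)
\]
among probability measures with finite second moment.

Compare $\mu$ with its heat flow $\mathsf P_t\mu$, for $0<t\le1$. The Laplacian bound gives $\int\Psi\,d\mathsf P_t\mu\le\int\Psi\,d\mu+Ct$. The evolution variational inequality for the heat flow \cite{AGMR}, and the monotonicity of the entropy along it, give
\[
\tfrac12\mathscr W_2^2(\mathsf P_t\mu,\lambda)-\tfrac12\mathscr W_2^2(\mu,\lambda)\le t\big(\Ent\lambda+C'-\Ent\mathsf P_t\mu\big).
\]
By minimality, $\Ent\mathsf P_t\mu\le\Ent\lambda+C'+C/\Lambda$. Lower semicontinuity yields $\Ent\mu<\infty$. Hence $\mu\ll\m$, and $\m(Z)>0$.
\end{proof}

\begin{prop}\label{prop:da}
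In Theorem~\ref{thm:main}, \textup{(d)} implies \textup{(a)}.
\end{prop}

\begin{proof}
Fix $p$, and put $f=\md_\kappa(d_p)$. By (d) and the chain rule,
\begin{equation}\label{eq:fhess}
\nabla^2f\preceq(1-\kappa f)\Id\qquad\m\text{-a.e.\ on }B(p,\varpi_\kappa).
\end{equation}
We show that $(f\circ\sigma)''\le1-\kappa f\circ\sigma$, in distributions, along every unit-speed geodesic $\sigma$ in $B(p,\varpi_\kappa)$. By the one-dimensional maximum principle, this gives the point-on-side comparison in small balls, which is (a).

Suppose the inequality fails. Subtracting from $f\circ\sigma$ a function with second derivative $1-\kappa f\circ\sigma$ leaves a function that is not concave. So there are an interior parameter, which we call $0$, and a quadratic polynomial $\chi$, such that $f\circ\sigma-\chi$ has a strict local minimum at $0$ and
\[
\chi''>1-\kappa f(x_0),\qquad x_0:=\sigma(0).
\]

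\head{Step 1 (penalisation)}
Choose a small $r>0$, and put $a=\sigma(-r)$, $b=\sigma(r)$ and $B=\bar B(x_0,r/2)$. We require that $a,b$ be interior points of $\sigma$, that $2r<\varpi_\kappa$, that $B\subset B(p,\varpi_\kappa)$, and that the strict minimum hold on $[-r/2,r/2]$. By non-branching, $\sigma$ is the only geodesic from $a$ to $b$.

Fix $\beta>0$ and an open ball $\Omega\subset B(x_0,r/4)$ about $x_0$ on which $1-\kappa f-\chi''\le-\beta$. For large $\Lambda$, set
\[
q(\varrho)=-\chi(r-\varrho)-\tfrac\Lambda2(2r-\varrho)^2,\qquad\Psi_0=f+q(d_b).
\]
On $[r/2,3r/2]$ we have
\begin{equation}\label{eq:q}
\Lambda r/4\le q'\le2\Lambda r,\qquad q''=-\chi''-\Lambda.
\end{equation}
Moreover,
\[
\Psi_0+\tfrac\Lambda2d_a^2=\big[f-\chi(r-d_b)\big]+\tfrac\Lambda2\big[d_a^2-(2r-d_b)^2\big].
\]
On $B$, the second bracket is nonnegative and vanishes exactly on $\sigma$. On $\sigma$, the first bracket is $f\circ\sigma-\chi$. By compactness, for large $\Lambda$ this function is strictly larger on $B\setminus\Omega$ than at $x_0$.

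Let $\zeta\in\Test$ be a cut-off that equals $1$ on $B(x_0,r/4)$ and is supported in $B(x_0,r/2)$. Put $\Psi=\zeta\Psi_0+(1-\zeta)M_0$, where $M_0>\max_B(\Psi_0+\frac\Lambda2d_a^2)$ is a constant. Then every global minimiser of $\Psi+\frac\Lambda2d_a^2$ lies in $\Omega$. The same holds for $\Psi+\frac\Lambda2d_y^2$ when $y$ lies in a small closed ball $A$ about $a$.

On $B$, the functions $f$ and $q(d_b)$ are smooth nondecreasing functions of $d_p^2$ and $d_b^2$. So (R1) and the chain and product rules bound $\Delta\Psi$ above by a multiple of $\m$. Lemma~\ref{lem:jensen} therefore gives a contact set $Z\subset\Omega$ of positive measure.

\head{Step 2 (second derivatives on the contact set)}
Put
\[
\phi(y)=-\Lambda^{-1}\min_X\big(\Psi+\tfrac\Lambda2d_y^2\big),\qquad u=\min_{y\in A}\big\{\phi(y)+\tfrac12d_y^2\big\}.
\]
Then $\Psi+\Lambda u\ge0$, with equality on $Z$. By Lemma~\ref{lem:HL} and locality, almost everywhere on $Z$,
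\begin{gather}
\nabla f+q'\nabla d_b+\Lambda\nabla u=0,\label{eq:grad0}\\
\nabla^2f+q''\,\nabla d_b\otimes\nabla d_b+q'\,\nabla^2d_b+\Lambda\nabla^2u=0.\label{eq:hess0}
\end{gather}
From here on, constants do not depend on $\Lambda$. By \eqref{eq:q} and \eqref{eq:grad0}, $|\nabla u|\ge r/8$ for large $\Lambda$. Let $\xi=\nabla u/|\nabla u|$, and let $\alpha$ be the length of its component orthogonal to $\nabla d_b$. Then \eqref{eq:grad0} gives $\alpha\le C/\Lambda$.

Evaluate \eqref{eq:hess0} on $(\xi,\xi)$. Lemma~\ref{lem:HL} gives $\nabla^2u(\xi,\xi)\le1$, and (d) for the point $b$ gives $\nabla^2d_b(\xi,\xi)\le C\alpha^2$. Together with \eqref{eq:fhess} and \eqref{eq:q}, this yields
\[
0\le(1-\kappa f)-(\chi''+\Lambda)(1-\alpha^2)+C\Lambda\alpha^2+\Lambda\le-\beta+\frac C\Lambda.
\]
For large $\Lambda$ this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:converse} and~\ref{thm:main}]
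Propositions~\ref{prop:cd} and~\ref{prop:da} give (c)$\Rightarrow$(d)$\Rightarrow$(a), which is Theorem~\ref{thm:converse}. The implication (b)$\Rightarrow$(c) was noted after Definition~\ref{def:ET}.

Assume (a). The Hausdorff dimension $n$ of $X$ is at most $N$. By Lemma~\ref{lem:agree}, every transport between measures absolutely continuous with respect to $\m$ is covered by Theorem~\ref{thm:forward}, and the two meanings of $U_t$ agree. So Theorem~\ref{thm:forward}(i) gives (b).
\end{proof}

\appendix
\section{Transport potentials and approximate Hessians}

Throughout, $(X,d,\m)$ is an $\RCD(K,N)$ space with $N<\infty$. The regularised potentials in the first lemma are those of Gigli and Mosconi \cite{GM}.

\begin{lem}\label{lem:psi}
Consider a transport, and a ball $B'$ containing all its rays. For each $t\in(0,1)$ there is $\psi_t\in\Test$ with $\bar\theta_t\le\psi_t\le\theta_t$ on $B'$. In particular, $\theta_t=\psi_t$ on $\supp\mu_t$. The fields $\nabla\theta_t$ and $\nabla^2\theta_t$ have jointly measurable versions on the supports of the $\mu_t$. Up to $\mu_t$-null sets they do not depend on the potentials, and $|\nabla\theta_t|(\gamma_t)=\ell$ for almost every ray.
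\end{lem}

\begin{proof}
Let $\zeta\in\Test$ be a nonnegative cut-off equal to $1$ on $B'$. By (R1) and the product rule, (R2) applies to $\zeta\bar\theta_t\le\zeta\theta_t$. This gives $\psi_t$.

For $t$ in a compact interval, the supports, Lipschitz constants and Laplacians of the $\psi_t$ are uniformly bounded. The functions obeying such bounds form a compact set in the uniform norm, and the constraint $\zeta\bar\theta_t\le\psi\le\zeta\theta_t$ is closed in $(t,\psi)$. So $\psi_t$ can be chosen to be a Borel function of $t$. On this compact set, $\nabla$ and $\hess$ are weakly continuous with values in $L^2$. This gives joint measurability.

By \eqref{eq:sandwich}, the slope of $\theta_t$ at $\gamma_t$ is at most $\ell$, and its derivative along $\gamma$ at time $t$ is $\ell^2$. So the slope equals $\ell$. If $\theta_t'$ comes from other potentials, the same is true of $\theta_t'$ and of $(\theta_t+\theta_t')/2$. The parallelogram law gives $\nabla\theta_t=\nabla\theta_t'$ $\mu_t$-almost everywhere. The Hessians then agree, by the remark after \eqref{eq:product}.
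\end{proof}

\begin{lem}\label{lem:HL}
Let $S\subset X$ be compact, let $\phi:S\to\R$ be continuous, and put $u=\min_{z\in S}\{\phi(z)+\frac12d_z^2\}$. Then $u$ has an approximate Hessian on $X$, and
\[
\nabla^2u(\nabla u,\nabla u)\le|\nabla u|^2\qquad\m\text{-a.e.}
\]
\end{lem}

\begin{proof}
Fix a closed ball $B$ and $t\in(0,1)$. Take $S_0=S$ and $\phi_0=\phi/t$, so that $u=t\theta_t$. Take $S_1=B$ and $\phi_1=\min_{z\in S}\{\phi_0(z)+\frac12d_z^2\}$. For $y\in B$, choose measurably a minimiser $z$ and a geodesic from $z$ to $y$. This defines a transport for which $\mu_1$ is the normalised restriction of $\m$ to $B$.

By \eqref{eq:density}, $\m\{\rho_t>0\}\ge t^Ne^{-C(1-t)}\m(B)$. Also, $\mu_t$ is concentrated within distance $C(1-t)$ of $B$. Here $C$ depends on $S$ and $B$, but not on $t$. Hence
\begin{equation}\label{eq:exhaust}
\m\big(B\setminus\{\rho_t>0\}\big)\to0\qquad\text{as }t\to1.
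\end{equation}
Since $u=t\psi_t$ almost everywhere on $\{\rho_t>0\}$, the function $u$ has an approximate Hessian.

Let $\Gamma'$ be a Borel set of rays of positive measure. Apply (R3) on $[t/2,1]$ to the normalised restriction of $\Pi$ to $\Gamma'$. It shows that $r\mapsto\int_{\Gamma'}\psi_t(\gamma_r)\,d\Pi$ is $C^2$. By \eqref{eq:sandwich}, this function is at most
\[
\int_{\Gamma'}\Big(\phi_0(\gamma_0)+\frac{r^2\ell^2}{2t}\Big)\,d\Pi,
\]
with equality at $r=t$. Compare second derivatives at $r=t$. As $\Gamma'$ is arbitrary, we get
\[
\nabla^2\theta_t(\nabla\theta_t,\nabla\theta_t)\le t^{-1}|\nabla\theta_t|^2\qquad\mu_t\text{-a.e.}
\]
Multiply by $t^3$ and use \eqref{eq:exhaust}.
\end{proof}

\begin{lem}\label{lem:agree}
Suppose that $(X,d)$ is also an $n$-dimensional Alexandrov space. Then $\m\ll\Hn$, and the tangent module consists of sections of the Alexandrov tangent bundle. For every $u$ as in Lemma~\ref{lem:HL}, $\nabla^2u$ agrees $\m$-almost everywhere with the Hessian in \eqref{eq:taylor}.
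\end{lem}

\begin{proof}
The measure $\m$ is concentrated on points whose tangent cone is some $\R^k$, and it is absolutely continuous with respect to $\mathcal H^k$ on those points \cite{KM}. Here every tangent cone has dimension $n$, so $\m\ll\Hn$.

For Lipschitz functions, both gradients have the slope as their norm. By polarisation they have the same scalar products, and this identifies the tangent spaces. A Sobolev function is Lipschitz on each of countably many sets that cover almost all of $X$ \cite{Ch}. Its differential is therefore its approximate differential in charts.

It follows that, for the semiconcave functions of Lemma~\ref{lem:HL}, both Hessians satisfy \eqref{eq:product} with $d$ the approximate differential. For the Hessian in \eqref{eq:taylor}, this is a consequence of the coordinate formula in DC charts.

Let $\Xi_u$ be the difference of the two Hessians of $u$. For three such functions, $\Xi_{u_1}(\nabla u_2,\nabla u_3)$ is symmetric in $u_2,u_3$. By \eqref{eq:product} it is antisymmetric in $u_1,u_2$. These two symmetries force it to vanish. Finally, the gradients of the functions $d_z^2/2$, with $z$ in a countable dense set, span the tangent space almost everywhere. Hence $\Xi_u=0$.
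\end{proof}

\begin{thebibliography}{99}

\bibitem{ARS} G.~Aishwarya, L.~Rotem and Y.~Shenfeld, \emph{Sectional curvature and matrix displacement convexity}, arXiv:2509.23399.

\bibitem{AKP} S.~Alexander, V.~Kapovitch and A.~Petrunin, \emph{Alexandrov geometry: foundations}, Grad. Stud. Math. 236, Amer. Math. Soc., 2024.

\bibitem{AGMR} L.~Ambrosio, N.~Gigli, A.~Mondino and T.~Rajala, \emph{Riemannian Ricci curvature lower bounds in metric measure spaces with $\sigma$-finite measure}, Trans. Amer. Math. Soc. \textbf{367} (2015).

\bibitem{AMS} L.~Ambrosio, A.~Mondino and G.~Savar\'e, \emph{On the Bakry--\'Emery condition, the gradient estimates and the local-to-global property of $\RCD^*(K,N)$ metric measure spaces}, J. Geom. Anal. \textbf{26} (2016).

\bibitem{BS} E.~Bru\`e and D.~Semola, \emph{Constancy of the dimension for $\RCD(K,N)$ spaces via regularity of Lagrangian flows}, Comm. Pure Appl. Math. \textbf{73} (2020).

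\bibitem{BGP} Yu.~Burago, M.~Gromov and G.~Perelman, \emph{A.~D.~Alexandrov spaces with curvature bounded below}, Russian Math. Surveys \textbf{47} (1992).

\bibitem{CGP} E.~Caputo, N.~Gigli and E.~Pasqualetto, \emph{Parallel transport on non-collapsed $\RCD(K,N)$ spaces}, arXiv:2108.07531.

\bibitem{CM} F.~Cavalletti and A.~Mondino, \emph{Optimal maps in essentially non-branching spaces}, Commun. Contemp. Math. \textbf{19} (2017).

\bibitem{Ch} J.~Cheeger, \emph{Differentiability of Lipschitz functions on metric measure spaces}, Geom. Funct. Anal. \textbf{9} (1999).

\bibitem{De} Q.~Deng, \emph{H\"older continuity of tangent cones and non-branching in $\RCD(K,N)$ spaces}, Geom. Topol. \textbf{29} (2025).

\bibitem{G15} N.~Gigli, \emph{On the differential structure of metric measure spaces and applications}, Mem. Amer. Math. Soc. \textbf{236} (2015).

\bibitem{G18} N.~Gigli, \emph{Nonsmooth differential geometry: an approach tailored for spaces with Ricci curvature bounded from below}, Mem. Amer. Math. Soc. \textbf{251} (2018).

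\bibitem{G23} N.~Gigli, \emph{On the regularity of harmonic maps from $\RCD(K,N)$ to $\mathrm{CAT}(0)$ spaces and related results}, Ars Inven. Anal. (2023).

\bibitem{GM} N.~Gigli and S.~Mosconi, \emph{The abstract Lewy--Stampacchia inequality and applications}, J. Math. Pures Appl. \textbf{104} (2015); arXiv:1401.4911.

\bibitem{GRS} N.~Gigli, T.~Rajala and K.-T.~Sturm, \emph{Optimal maps and exponentiation on finite-dimensional spaces with Ricci curvature bounded from below}, J. Geom. Anal. \textbf{26} (2016).

\bibitem{GT} N.~Gigli and L.~Tamanini, \emph{Second order differentiation formula on $\RCD^*(K,N)$ spaces}, J. Eur. Math. Soc. \textbf{23} (2021).

\bibitem{KM} M.~Kell and A.~Mondino, \emph{On the volume measure of non-smooth spaces with Ricci curvature bounded below}, Ann. Sc. Norm. Super. Pisa Cl. Sci. \textbf{18} (2018).

\bibitem{KeM} C.~Ketterer and A.~Mondino, \emph{Sectional and intermediate Ricci curvature lower bounds via optimal transport}, Adv. Math. \textbf{329} (2018).

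\bibitem{KMS} K.~Kuwae, Y.~Machigashira and T.~Shioya, \emph{Sobolev spaces, Laplacian, and heat kernel on Alexandrov spaces}, Math. Z. \textbf{238} (2001).

\bibitem{MMS} D.~Matthes, R.~McCann and G.~Savar\'e, \emph{A family of nonlinear fourth order equations of gradient flow type}, Comm. Partial Differential Equations \textbf{34} (2009).

\bibitem{MS} A.~Mondino and D.~Semola, \emph{Lipschitz continuity and Bochner--Eells--Sampson inequality for harmonic maps from $\RCD(K,N)$ spaces to $\mathrm{CAT}(0)$ spaces}, arXiv:2202.01590.

\bibitem{OA1} OpenAI, \emph{Gigli's distributional curvature characterization of Alexandrov spaces}, preprint, September 2026, github.com/openai/math.

\bibitem{OA2} OpenAI, \emph{Weak Hessian bounds along every geodesic in RCD spaces}, preprint, September 2026, github.com/openai/math.

\bibitem{O} Y.~Otsu, \emph{Differential geometric aspects of Alexandrov spaces}, in: Comparison geometry, MSRI Publ. 30, Cambridge Univ. Press, 1997.

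\bibitem{OS} Y.~Otsu and T.~Shioya, \emph{The Riemannian structure of Alexandrov spaces}, J. Differential Geom. \textbf{39} (1994).

\bibitem{Pe} G.~Perelman, \emph{DC structure on Alexandrov space}, preprint, 1995.

\bibitem{P98} A.~Petrunin, \emph{Parallel transportation for Alexandrov space with curvature bounded below}, Geom. Funct. Anal. \textbf{8} (1998).

\bibitem{P07} A.~Petrunin, \emph{Semiconcave functions in Alexandrov's geometry}, Surv. Differ. Geom. \textbf{11} (2007).

\bibitem{P11} A.~Petrunin, \emph{Alexandrov meets Lott--Villani--Sturm}, M\"unster J. Math. \textbf{4} (2011); arXiv:1003.5948.

\bibitem{Se} J.~Serres, \emph{Alexandrov spaces with non negative curvature and displacement convexity of the entropy tensor}, arXiv:2606.25582.

\bibitem{Sh} Y.~Shenfeld, \emph{Matrix displacement convexity along density flows}, Arch. Ration. Mech. Anal. \textbf{248} (2024).

\bibitem{ZZ} H.-C.~Zhang and X.-P.~Zhu, \emph{Ricci curvature on Alexandrov spaces and rigidity theorems}, Comm. Anal. Geom. \textbf{18} (2010).

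\end{thebibliography}
\end{document}
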